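\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\lt}{\ell^2(\pi)}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of the Farber--Weinberger theorem]
{A short proof of the Farber--Weinberger theorem on zero in the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Farber and Weinberger found closed manifolds of every dimension $n\ge 6$
whose universal coverings have invertible Laplacian on $L^2$-forms of all
degrees. We give an elementary proof of their theorem, valid also for $n=5$.
It rests on an explicit 3-dimensional complex with 26 cells, which has no
$\ell^2$-homology because $a+b-2$ is invertible in the regular
representation of the free group on $a,b$.
\end{abstract}

\maketitle

\section{\bf The Main result}

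The zero-in-the-spectrum problem goes back to M.~Gromov \cite{G}.

\subsection*{Conjecture A}{\it On the universal covering of a closed
aspherical Riemannian manifold, the Laplacian $\Delta_p$ on square integrable
$p$-forms fails to be invertible for at least one $p$.}

\medskip
J.~Lott asked whether completeness alone has the same effect.

\subsection*{Conjecture B}{\it On every complete Riemannian manifold,
$\Delta_p$ fails to be invertible for at least one $p$.}

\medskip
Positive results are surveyed in \cite{L} and in Chapter 12 of \cite{Lu}.
M.~Farber and S.~Weinberger \cite{FW} refuted Conjecture B by proving the
following theorem for $n\ge 6$. The purpose of this note is to give a simpler
proof. It also covers $n=5$, a case set aside in \cite[\S 1]{HRS}.

\begin{theorem}\label{thm1}
In every dimension $n\ge 5$ there is a closed connected smooth manifold $M$
such that, for the lift of any Riemannian metric on $M$ to the universal
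covering $\tilde M$, none of the Laplacians $\Delta_0,\dots,\Delta_n$ on the
$L^2$-forms of $\tilde M$ has zero in its spectrum.
\end{theorem}

As in \cite{FW}, we pass to a homological statement. Let $Z$ be a finite
connected cell complex with fundamental group $\pi$. We write $H_*(Z;\lt)$ and
$H^*(Z;\lt)$ for its ordinary homology and cohomology with local coefficients
in the regular representation. They are computed from the square summable
cellular chains and cochains of $\tilde Z$, and they are unreduced: one divides
by the image of the differential, not by its closure.

\begin{theorem}\label{thm2}
Let $F$ be the free group of rank two and let $\pi=F\times F\times F$. In every
dimension $n\ge 5$ there is a closed connected orientable smooth manifold $M$
with $\pi_1(M)=\pi$ and $H^p(M;\lt)=0$ for all $p$.
\end{theorem}

Theorem \ref{thm1} follows from Theorem \ref{thm2} by the $L^2$ de Rham theorem.
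This standard reduction is shared with the earlier proofs, and we recall it in
the Appendix. The manifold $M$ will bound a thickening of the following complex.

\begin{theorem}\label{thm3}
There is a cell complex $Y$, consisting of $1,6,12,7$ cells of dimensions
$0,1,2,3$, with $\pi_1(Y)=\pi=F\times F\times F$ and $H_p(Y;\lt)=0$ for all $p$.
\end{theorem}

The group $\pi$, the plan of attaching 3-cells to its presentation complex, and
the passage to the boundary of a thickening are taken from \cite{FW}, where the
model was Kervaire's construction of homology spheres \cite{K}. The difficulty
is to choose the 3-cells. The simplest earlier treatment known to us is that of
N.~Higson, J.~Roe and T.~Schick \cite{HRS}, later generalized by S.~Ye
\cite{Y1,Y2}. It applies to every finitely presented group whose
$\ell^2$-homology vanishes in degrees $\le 2$; for $\pi$ this hypothesis is
checked in \cite{FW} by a K\"unneth theorem. One changes coefficients to the
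reduced $C^*$-algebra, shows that the second homology of the presentation
complex is stably free, stabilizes, lifts a basis through the Hopf exact
sequence, and approximates its coefficients by elements of $\Q[\pi]$.

Our argument treats only the one group $\pi$, and needs none of these steps.
We make an integral change of basis in the chain complex of the figure eight,
take the product of three copies, and delete one generator. The remaining
generators cancel in pairs, in the manner of discrete Morse theory \cite{Fo}.
The only analysis in the proof of Theorem \ref{thm3} is Kesten's estimate for
the free group \cite{Ke}, which we prove in {\bf A}.

\section{\bf Proofs of Theorems 2 and 3}

{\bf A. Proposition.} {\it Let $a,b$ freely generate a subgroup $F$ of a group
$\pi$. Then right multiplication by $t=a+b-2$ is invertible on $\lt$.}

\begin{proof}
Decomposing $\lt$ along the cosets $gF$, we may assume that $\pi=F$. For a
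reduced word $g\ne 1$, let $g'$ be $g$ with its last letter erased. The pairs
$\{g',g\}$ list each edge of the Cayley tree once, so for $f\in\ell^2(F)$
\[
-2\re\langle ft,f\rangle=\|fa-f\|^2+\|fb-f\|^2=\sum_{g\ne 1}|f(g')-f(g)|^2.
\]
Each element of $F$ equals $g'$ for at least three $g$, and therefore
$\sum_{g\ne1}|f(g')|^2\ge 3\|f\|^2$. By the triangle inequality, the right hand
side above is at least $(\sqrt3-1)^2\|f\|^2$. Hence the operator $f\mapsto ft$
and its adjoint are both bounded below, and so they are invertible.
\end{proof}

{\bf B. A change of basis.} Let $B=S^1\vee S^1$, with $\pi_1(B)=F$. The cellular
chain complex $C_*(\tilde B)$ is the free left $\Z[F]$-module on a vertex $o$
and two edges $e_a,e_b$, where $\partial e_a=(a-1)o$ and $\partial e_b=(b-1)o$.
Replace $e_a,e_b$ by the basis
\[
u=e_a+e_b,\qquad v=e_b.
\]
Then $\partial u=t\,o$ and $\partial v=s\,o$, where $t=a+b-2$ and $s=b-1$.

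Now let $K=B\times B\times B$ and $\pi=\pi_1(K)=F\times F\times F$. Denote by
$t_i,s_i\in\Z[\pi]$ the copies of $t,s$ in the $i$-th factor. The complex
$C=C_*(\tilde K)=C_*(\tilde B)^{\otimes 3}$ is free over $\Z[\pi]$ on the 27
words of length three in the letters $o,u,v$. The degree of a word is the number
of its letters other than $o$. Its boundary has one term for each such letter:
a $u$ or $v$ in position $i$ is turned into $o$, with coefficient $\pm t_i$ or
$\pm s_i$ respectively. For example,
\[
\partial(uvv)=t_1\,ovv-s_2\,uov+s_3\,uvo.
\]

\medskip
{\bf C. Deleting one generator.} The word $vvv$ has top degree, so the other 26
words span a subcomplex $C'\subset C$. We claim that {\it the complex
$\lt\otimes_{\Z[\pi]}C'$ is exact.}

In each of these words, find the first letter which is not $v$. Switching it
between $u$ and $o$ divides the words into 13 pairs
\[
\{\,v^kuw,\ v^kow\,\},\qquad k=0,1,2,
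\]
where $w$ runs over the words of length $2-k$. List the pairs by increasing $k$
and, for equal $k$, by increasing degree of $w$, breaking ties arbitrarily.

Consider the boundary of either word of a pair. Turning one of the first $k$
letters into $o$ lowers $k$. Turning a letter of $w$ into $o$ keeps $k$ and
lowers the degree of $w$. Thus, modulo the span of the earlier pairs,
\[
\partial(v^kuw)=\pm\,t_{k+1}\,v^kow,\qquad \partial(v^kow)=0.
\]
The initial segments of the list therefore define a finite filtration of
$\lt\otimes_{\Z[\pi]}C'$ by subcomplexes, with successive quotients
\[
0\to\lt\xrightarrow{\ f\,\mapsto\,\pm ft_{k+1}\ }\lt\to 0.
\]
These are exact by Proposition {\bf A}, and the claim follows.

\medskip
{\bf D. The complex $Y$.} Let $X$ be the 2-skeleton of $K$. It has $1,6,12$
cells of dimensions $0,1,2$, and $\pi_1(X)=\pi$. By the Hurewicz theorem,
\[
\pi_2(X)=H_2(\tilde X)=\ker(\partial:C_2\to C_1).
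\]
For each of the seven words $z\ne vvv$ of degree three, attach a 3-cell to $X$
along a map $S^2\to X$ representing $\partial z$. Call the result $Y$. Then
$\pi_1(Y)=\pi$ and $C_*(\tilde Y)=C'$, so Theorem \ref{thm3} follows from
{\bf C}. \qed

\medskip
{\bf E. Thickening.} Let $n\ge 5$. We replace the cells of $Y$ by handles in the
classical way. If a compact $(n+1)$-manifold $Z$ is built from handles of index
$\le k$, then the dual decomposition builds it from $\partial Z$ with handles of
index $\ge n+1-k$. Hence
\begin{equation}\label{conn}
\pi_i(\partial Z)\to\pi_i(Z)\ \text{ is bijective for $i<n-k$ and onto for $i=n-k$.}
\end{equation}

Draw $B$ as a polygonal figure eight in the plane. Then $X$ is a 2-dimensional
polyhedron in $\R^6\subset\R^{n+1}$. Let $W\subset\R^{n+1}$ be a smooth regular
neighborhood of $X$ \cite{H}. It is parallelizable, deformation retracts to $X$,
and is built from handles of index $\le 2$, one for each simplex of a
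triangulation of $X$.

By (\ref{conn}), the seven attaching maps of {\bf D} can be homotoped into
$\partial W$. Since $n\ge 5$, general position makes them disjoint smooth
embeddings. Their normal bundles in $\partial W$ are stably trivial, because
$TS^2$ and $T\partial W$ are. They have rank $n-2>2$, so they are trivial.
Attaching 3-handles along the seven spheres, we obtain a compact orientable
smooth $(n+1)$-manifold $N$ homotopy equivalent to $Y$.

\medskip
{\bf F. The manifold $M$.} Put $M=\partial N$. By (\ref{conn}) with $k=3$, it is
connected and $\pi_1(M)=\pi_1(N)=\pi$.

Theorem \ref{thm3} gives $H_*(N;\lt)=0$. An exact finite complex of Hilbert
spaces is a direct sum of isomorphisms
$(\ker\partial_p)^\perp\to\ker\partial_{p-1}$, so its adjoint is exact too.
Thus $H^*(N;\lt)=0$. Poincar\'e--Lefschetz duality with local coefficients gives
\[
H^{p+1}(N,M;\lt)\simeq H_{n-p}(N;\lt)=0.
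\]
Both outer terms of the exact sequence
\[
H^p(N;\lt)\to H^p(M;\lt)\to H^{p+1}(N,M;\lt)
\]
therefore vanish for every $p$. This proves Theorem \ref{thm2}. \qed

\medskip
{\bf G. Remark.} The third factor of $\pi$ serves only to control the
fundamental group. If the covering is not required to be universal, two factors
suffice, and they show that {\it Conjecture B fails in every dimension
$n\ge 3$.} It holds for $n\le 2$ by \cite[\S 4]{L}.

Indeed, take $K=B\times B$ and $\pi=F\times F$. The argument of {\bf C}, now with
four pairs, shows that deleting $vv$ leaves a complex $C'$ with
$\lt\otimes_{\Z[\pi]}C'$ exact. Represent the cycles $\partial(uu)$,
$\partial(uv)$, $\partial(vu)$ by loops in the 1-skeleton of $\tilde K$, which
is connected. Let $W$ be a regular neighborhood of the 1-skeleton of $K$ in
$\R^{n+1}$. By (\ref{conn}) and general position, the projections of the three
loops are homotopic to disjoint embedded circles in the orientable manifold
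$\partial W$. Attach 2-handles along them, with any framings, to obtain $N$.
The epimorphism $\pi_1(W)\to\pi$ factors through $\pi_1(N)$, and the
corresponding covering of $N$ has chain complex homotopy equivalent to $C'$.
By (\ref{conn}) it restricts to a connected covering of $M=\partial N$.
The duality argument of {\bf F} gives $H^*(M;\lt)=0$, and Theorem \ref{thm4}
below applies.

\section*{\bf Appendix: The de Rham theorem for $L^2$ cohomology}

The following fact is well known; see \cite{D} and Chapters 2 and 12 of
\cite{Lu}. We include the usual sheaf argument for the reader's convenience.

\begin{theorem}\label{thm4}
Let $M$ be a closed oriented Riemannian manifold and let $\hat M\to M$ be a
connected regular covering with deck group $\pi$. If $H^p(M;\lt)=0$ for all $p$,
then no Laplacian $\Delta_p$ of $\hat M$ has zero in its spectrum.
\end{theorem}

\begin{proof}
For an open set $U\subset M$, let $\Omega^p(U)$ consist of the $p$-forms $\omega$
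on the preimage of $U$ such that $\omega$ and its distributional differential
$d\omega$ are square integrable over the preimage of each compact subset of $U$.
The $\Omega^p$ are sheaves of modules over the smooth functions on $M$, so they
are fine. The kernel of $d:\Omega^0\to\Omega^1$ is the local system $\lt$.

On a Euclidean ball, every closed $L^2$-form $\omega$ of positive degree has a
primitive of $L^2$-norm at most $c\|\omega\|$, with $c$ depending only on the
ball \cite[\S 4]{IL}. Applying this on all the sheets over a small coordinate
ball, we see that $\Omega^*$ is a resolution of $\lt$. Hence $\Omega^*(M)$
computes $H^*(M;\lt)$, and so it is exact.

Since $M$ is compact, $\Omega^*(M)$ is the complex of all $L^2$-forms on $\hat M$
with differential in $L^2$. On a complete oriented manifold, this complex is
exact if and only if zero lies in the spectrum of no $\Delta_p$
\cite[\S 2, Corollary 1]{L}.
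\end{proof}

\begin{thebibliography}{HRS}

\bibitem[D]{D} J. Dodziuk, \emph{De Rham--Hodge theory for $L^2$-cohomology of
infinite coverings}, Topology \textbf{16} (1977), 157--165.

\bibitem[FW]{FW} M. Farber and S. Weinberger, \emph{On the zero-in-the-spectrum
conjecture}, Ann. of Math. \textbf{154} (2001), 139--154; arXiv:math/9911077.

\bibitem[Fo]{Fo} R. Forman, \emph{Morse theory for cell complexes}, Adv. Math.
\textbf{134} (1998), 90--145.

\bibitem[G]{G} M. Gromov, \emph{Large Riemannian manifolds}, in: Curvature and
Topology of Riemannian Manifolds, Lecture Notes in Math. \textbf{1201},
Springer, 1986, 108--121.

\bibitem[HRS]{HRS} N. Higson, J. Roe and T. Schick, \emph{Spaces with vanishing
$\ell^2$-homology and their fundamental groups (after Farber and Weinberger)},
Geom. Dedicata \textbf{87} (2001), 335--343; arXiv:0903.3762.

\bibitem[H]{H} M. W. Hirsch, \emph{Smooth regular neighborhoods}, Ann. of Math.
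\textbf{76} (1962), 524--530.

\bibitem[IL]{IL} T. Iwaniec and A. Lutoborski, \emph{Integral estimates for null
Lagrangians}, Arch. Rational Mech. Anal. \textbf{125} (1993), 25--79.

\bibitem[K]{K} M. A. Kervaire, \emph{Smooth homology spheres and their
fundamental groups}, Trans. Amer. Math. Soc. \textbf{144} (1969), 67--72.

\bibitem[Ke]{Ke} H. Kesten, \emph{Symmetric random walks on groups}, Trans.
Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem[L]{L} J. Lott, \emph{The zero-in-the-spectrum question}, Enseign. Math.
\textbf{42} (1996), 341--376; arXiv:dg-ga/9604005.

\bibitem[Lu]{Lu} W. L\"uck, \emph{$L^2$-Invariants: Theory and Applications to
Geometry and $K$-Theory}, Springer, 2002.

\bibitem[Y1]{Y1} S. Ye, \emph{A unified approach to the plus-construction,
Bousfield localization, Moore spaces and zero-in-the-spectrum examples},
arXiv:1107.3392.

\bibitem[Y2]{Y2} S. Ye, \emph{Homology equivalences of manifolds and
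zero-in-the-spectrum examples}, arXiv:1301.6233.

\end{thebibliography}

\end{document}
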